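\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\trid}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
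\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Recovering a quandle from its knot invariant]{Recovering a quandle and its $2$-cocycle from the knot invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two finite quandles with $2$-cocycles define the same
invariant of knots. The main step is a reconstruction theorem: a unitary
modular category generated by a simple object is determined by the invariants
of framed knots colored with that object. For faithful indecomposable
quandles, the knot invariants agree if and only if the braid group
representations are isomorphic. A non-affine simple quandle is determined by
its knot invariant, and so is the cocycle up to twisting. We also classify
indecomposable affine quandles by their coloring numbers, disproving a
conjecture of Clark, Elhamdadi, Saito and Yeatman.
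\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
A finite quandle $X$ with a $2$-cocycle $q$ gives a solution of the braid
equation on the vector space $\C X$, namely
\begin{equation}\label{eq:c}
 c_q(x\ot y)=q_{x,y}\,(x\trid y)\ot x .
\end{equation}
The traces of the resulting braid group representations form the cocycle
invariant $\Phi_{X,q}$ of knots and links \cite{CJKLS,G}. The same
representations define the Nichols algebras that occur in the classification
of pointed Hopf algebras \cite{AG}. With both uses in mind, Garc\'ia Iglesias
and Vendramin \cite{GV} listed all the cocycles of an indecomposable $X$. They
showed that
\begin{equation}\label{eq:GV}
 H^2(X,\C^\times)\simeq\C^\times\times\Hom(N_0,\C^\times)
\end{equation}
for an explicit finite group $N_0$, the first coordinate being $q_{x,x}$. See
\cite{E} for the homological version and \cite{Ma,N} for recent computations.

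One then wants to know which entries of this list give different invariants.
Clark, Elhamdadi, Saito and Yeatman \cite[\S5]{CESY} call two quandles
\emph{similar} if they have the same number of colorings for every knot. They
compared the $431$ indecomposable quandles of size at most $35$ on the prime
knots with at most $12$ crossings, and found $151$ classes with more than one
member. They proved that a product of simple affine quandles is similar to its
dual, and left many other coincidences as conjectures. Experiments with
cocycles appear in \cite{ES}. Two constructions that produce coincidences are
the Fourier transform of \cite{AG} and twisting \cite{AFGV,V}. We know of no
earlier characterization of similarity.

The same question arises for all quantum invariants. Morrison, Peters and
Snyder \cite{MPS} found identities between knot polynomials at roots of unity
and explained each by an equivalence of categories. In the converse direction,
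a modular category is not determined by its modular data \cite{MS}, even
together with the Whitehead link \cite{LT}, although particular knots and
links distinguish particular categories \cite{BDG,DT,KMS}. A different
problem, whether invariants from finite quandles and groups separate knots, is
studied in \cite{BS,Da}.

\subsection{}
Here we show that every linear or polynomial identity among cocycle invariants
and unitary quantum invariants of knots comes from equivalences of categories.
We then translate this into statements about quandles.

The main difficulty is that only knots are allowed. A category can be built
from an invariant of links \cite{TW}, but gluing two tangles usually creates
several components. Knots can also carry less information than links: the
identities of \cite{MPS} for colored Jones polynomials fail for links. We show
that transparent objects are the only reason for this.

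\subsection{}\label{sub:pairs}
In this paper a \emph{unitary category} is a unitary braided fusion category
with its canonical ribbon structure. An object $V$ of a unitary category $\cC$
defines the Reshetikhin--Turaev invariant $Z_V$ of framed oriented links. Its
value on the unknot is $\dim V$, and we put $J_V=Z_V/\dim V$.

Let $\cC_0\subseteq\cC$ be the subcategory of objects that have trivial twist
and trivial double braiding with every object. We call the pair $(\cC,V)$
\emph{primitive} if $V$ is simple, $V$ generates $\cC$, and $\one$ is the only
simple object of $\cC_0$. The last condition holds if $\cC$ is modular. Two
pairs $(\cC,V)$ and $(\cD,W)$ are \emph{equivalent} if some ribbon equivalence
$\cC\to\cD$ takes $V$ to $W$. The following theorem is proved in
Section~\ref{sec:main}.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $(\cC,V)$ and $(\cD,W)$ be primitive pairs. If $J_V(K)=J_W(K)$ for
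every framed oriented knot $K$, then the pairs are equivalent.
\item As functions on framed oriented knots, the invariants $Z_V$ of
inequivalent primitive pairs are linearly independent. For every object $U$ of
a unitary category there are primitive pairs $(\cC_i,V_i)$, unique up to order
and equivalence, such that $Z_U=Z_{V_1}+\dots+Z_{V_m}$ on knots.
\end{enumerate}
\end{thm}

The pairs $(\cC_i,V_i)$, which we call the \emph{constituents} of $U$, are
produced by a finite algebraic procedure, see Lemma~\ref{lem:constituents}.
Since $Z_UZ_{U'}=Z_{U\boxtimes U'}$, the primitive pairs index a basis of the
algebra generated by all unitary quantum invariants of knots.

\subsection{}\label{sub:core}
From now on a \emph{cocycle} on a finite quandle $X$ is a $2$-cocycle $q$ with
values in the roots of unity and with $q_{x,x}=1$. For indecomposable $X$ the
first condition is harmless: by \eqref{eq:GV}, every class with $q_{x,x}=1$ has
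finite order, and so has such a representative.

The space $V=\C X$ is a Yetter--Drinfeld module over a finite group, and
$\Phi_{X,q}=Z_V$. By Theorem~\ref{thm:main}, \emph{two finite quandles with
cocycles have the same knot invariant if and only if they have the same
constituents}.

Let $\cC$ be the category generated by $V$. Its de-equivariantization by
$\cC_0$, together with the image of $V$, will be called the \emph{core} of
$(X,q)$. If $X$ is faithful and indecomposable, the core is the only
constituent, and we obtain the next result. Here $\B_n$ is the braid group.

\begin{thm}\label{thm:quandles}
Let $X$ and $Y$ be finite indecomposable quandles with cocycles $q$ and $r$,
and assume that $X$ is faithful. Put $V=\C X$ and $W=\C Y$. The following are
equivalent:
\begin{enumerate}
\item $\Phi_{X,q}$ and $\Phi_{Y,r}$ agree on all knots.
\item $\Phi_{X,q}$ and $\Phi_{Y,r}$ agree on all links.
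\item $V^{\ot n}\simeq W^{\ot n}$ as representations of $\B_n$, for all $n$.
\item There are a nonzero finite-dimensional vector space $H$ and a linear
isomorphism $L\colon H\ot V\to H\ot W$ such that
\[
 L_{02}L_{01}\,(\id_H\ot c_q)=(\id_H\ot c_r)\,L_{02}L_{01},
\]
where $L_{0i}$ acts on $H$ and on the $i$th of the remaining factors.
\item The cores of $(X,q)$ and $(Y,r)$ are equivalent.
\end{enumerate}
\end{thm}

\subsection{}
Our third result describes how much of $X$ and $q$ can be recovered. Let $G_X$
be the enveloping group of $X$. A cocycle is a \emph{twist} if its class lies
in the image of $H^2(G_X,\C^\times)\to H^2(X,\C^\times)$. If $A$ is a normal
subgroup of the inner group $\Inn(X)$, the set of orbits $X/A$ is a quotient
quandle of $X$.

\begin{thm}\label{thm:rigid}
Let $(X,q)$ and $(Y,r)$ be as in Theorem~\ref{thm:quandles}.
\begin{enumerate}
\item If $Y$ is also faithful and $\Phi_{X,q}=\Phi_{Y,r}$ on knots, then
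$X/A\simeq Y/B$ for some abelian normal subgroups $A$ of $\Inn(X)$ and $B$ of
$\Inn(Y)$.
\item Assume that $\Inn(X)$ has no non-trivial abelian normal subgroup. Then
$\Phi_{X,q}=\Phi_{Y,r}$ on knots if and only if there is an isomorphism
$f\colon X\to Y$ such that $q/f^*r$ is a twist.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:simple}
A finite simple quandle that is not affine is determined, among all finite
indecomposable quandles, by its numbers of colorings of knots. Two of its
cocycles define the same knot invariant if and only if they differ by an
automorphism and a twist.
\end{cor}

\subsection{}
Section~\ref{sec:prelim} collects the facts we need on quandles and braided
categories. The three theorems are proved in Sections~\ref{sec:main},
\ref{sec:quandles} and~\ref{sec:rigid}. Section~\ref{sec:applications} treats
Nichols algebras, mirror images, the Jones polynomial and affine quandles.

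The equivalence of (1) and (4) in Theorem~\ref{thm:quandles} is an analogue of
the theorem of Man\v{c}inska and Roberson \cite{MR} on quantum isomorphism and
homomorphisms from planar graphs. Our use of many auxiliary strands is in the
spirit of de Finetti theorems for braids \cite{GK}. That argument needs
positivity, and we do not know whether Theorem~\ref{thm:main} holds for
non-unitary ribbon fusion categories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quandles}
A \emph{quandle} is a non-empty set $X$ with an operation $\trid$ such that
each map $\varphi_x=x\trid-$ is an automorphism of $(X,\trid)$ fixing $x$. The
maps $\varphi_x$ generate $\Inn(X)$. The quandle is \emph{indecomposable} if
$\Inn(X)$ is transitive, and \emph{faithful} if $x\mapsto\varphi_x$ is
injective. It is \emph{simple} if $|X|>2$ and its proper quotients have one
element. The group $G_X$ has generators $x\in X$ and relations
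$xy=(x\trid y)x$. The $2$-cocycle condition reads
\begin{equation}\label{eq:cocycle}
 q_{x\trid y,x\trid z}\,q_{x,z}=q_{x,y\trid z}\,q_{y,z}.
\end{equation}

The \emph{weight} of an $X$-coloring of an oriented link diagram is the product
of the factors $q_{x,y}^{\pm1}$ attached to its crossings. It is preserved by
Reidemeister moves, and $\Phi_{X,q}$ is the sum of the weights of all colorings
\cite{CJKLS}. For $q=1$ we write $\Col_X$. The colorings of the closure of
$\beta\in\B_n$ are the tuples in $X^n$ fixed by $\beta$. Their weights are the
nonzero diagonal entries of $\beta$ acting on $(\C X)^{\ot n}$ through
\eqref{eq:c}.

\begin{lem}\label{lem:twist}
A cocycle is a twist if and only if every colored closed braid has weight $1$.
\end{lem}

\begin{proof}
The rack space $BX$ has fundamental group $G_X$, and its cohomology is the rack
cohomology of $X$. Colored link diagrams represent elements of $\pi_2(BX)$, all
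elements arise in this way, and a cocycle evaluates on such an element to the
weight \cite{FRS}. Consider Hopf's exact sequence
\[
 \pi_2(BX)\to H_2(BX)\to H_2(G_X)\to0.
\]
As $\C^\times$ is divisible, the twists are the cocycles for which all weights
are $1$. By Alexander's theorem it is enough to consider closed braids.
\end{proof}

\subsection{Unitary categories}
We refer to \cite{T,DGNO} for background, and treat all categories as strict.
Two objects $M$ and $N$ \emph{centralize} each other if
$c_{N,M}c_{M,N}=\id$.

In a unitary category the braiding is unitary, and $\End(M)$ is a
finite-dimensional $C^*$-algebra with the faithful tracial state
$\tau=\Tr/\dim M$. We write $\|f\|$ for the operator norm and put
$\|f\|_2=\tau(f^*f)^{1/2}$. Then $\|fgh\|_2\le\|f\|\,\|g\|_2\,\|h\|$. The
orthogonal projection onto a unital $*$-subalgebra is a conditional
expectation, so it increases neither norm. An example is the normalized partial
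trace $\End(M\ot N)\to\End(M)$.

An object $V$ defines a ribbon functor $F_V$ on the $\C$-linear category of
framed oriented tangles. It sends a sequence of signs $\varepsilon$ to the
corresponding tensor product $V^\varepsilon$ of copies of $V^+=V$ and
$V^-=V^*$. We have $F_V(t)^*=F_V(t^*)$, where $t\mapsto t^*$ is the antilinear
map that reflects a tangle in a horizontal plane and reverses its orientation.

\subsection{De-equivariantization}
Let $\cC$ be a unitary category. The subcategory $\cC_0$ is the representation
category of a finite group. Let $A_0\in\cC_0$ be the algebra of functions on
this group; it contains $\one$ exactly once. By \cite{B,Mu}, the $A_0$-modules
in $\cC$ form a unitary category $\overline\cC$ of dimension
$\dim\cC/\dim\cC_0$, and $\one$ is the only simple object of
$(\overline\cC)_0$. The free module functor $\pi\colon\cC\to\overline\cC$ is a
ribbon functor, every object is a summand of some $\pi M$, and
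\begin{equation}\label{eq:hom}
 \Hom(\pi M,\pi N)\simeq\Hom(M\ot N^*,A_0).
\end{equation}

\begin{lem}\label{lem:constituents}
For every object $U$ of a unitary category $\cC$, the invariant $Z_U$ of knots
is a sum of invariants of primitive pairs.
\end{lem}

\begin{proof}
We use induction on the integer part of $\dim\cC$. On knots, $Z_U$ is additive
in $U$, so we may assume that $U$ is simple. We may also replace $\cC$ by the
subcategory generated by $U$. If $(\cC,U)$ is not primitive, then
$1\le\dim\overline\cC\le\frac12\dim\cC$, and we apply the inductive hypothesis
to $Z_{\pi U}=Z_U$.
\end{proof}

\begin{lem}\label{lem:support}
Let $\cK$ be a braided fusion category containing $\Rep\Gamma$, with its usual
symmetry, as a fusion subcategory. To each object $N$ of $\cK$ one can attach a
union of conjugacy classes $\supp N\subseteq\Gamma$ such that:
\begin{enumerate}
\item $M\in\Rep\Gamma$ centralizes $N$ if and only if $\supp N$ acts trivially
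on $M$;
\item if $N$ centralizes itself, the elements of $\supp N$ commute pairwise.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[\S4.4]{DGNO}, $\cK$ is the equivariantization of a braided
$\Gamma$-crossed fusion category. There $N=\bigoplus_{g\in\Gamma}N_g$, and we
put $\supp N=\{g:N_g\ne0\}$. The double braiding on $N_g\ot M$ is the action of
$g$ on $M$, which gives (1). The braiding maps $N_g\ot N_h$ onto
$N_{ghg^{-1}}\ot N_g$. Its square maps it onto a summand with second factor
$N_{ghg^{-1}}$, which gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $(\cC,V)$ be a primitive pair and $d=\dim V$. Let
$\ev\colon V^*\ot V\to\one$ and $\coev\colon\one\to V\ot V^*$ be the standard
duality morphisms, both of norm $\sqrt d$. Since $V$ is simple, $\one$ occurs
once in $Q=V^*\ot V$. The projection onto this summand is
\[
 E=d^{-1}\,\ev^*\ev\in\End(Q).
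\]

A \emph{string link} on $\varepsilon$ is a framed tangle from $\varepsilon$ to
$\varepsilon$, without closed components, in which the $i$th bottom point is
joined to the $i$th top point for every $i$. The images of the string links
span a unital $*$-subalgebra $S(\varepsilon)\subseteq\End(V^\varepsilon)$. We
write $S_n$ when $\varepsilon$ consists of $n$ plus signs.

Our first goal is to show that $E\in S(-,+)$. We shall approximate $E$ with the
help of $k$ auxiliary strands and then close these strands. To avoid closed
components, we first join them to one of the original strands by $k$
crossings. String links cancel each crossing up to an error that is
exponentially small in $k$.

\begin{lem}\label{lem:dagger}
A simple summand $a\not\simeq\one$ of $Q$ does not centralize $V$.
\end{lem}

\begin{proof}
Otherwise $a$ centralizes all of $\cC$, and the twist of $V\ot a$ is the scalar
$\theta_V\theta_a$. Since $V$ is a summand of $V\ot a$, we get $\theta_a=1$.
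Then $a\in\cC_0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Ek}
There are $0<\lambda<1$ and projections $E_k\in S(-,+,\dots,+)$ on
$Q\ot V^{\ot k}$, for $k\ge1$, such that
$\|E_k-E\ot\id\|_2\le\lambda^{k/2}$.
\end{lem}

\begin{proof}
For an object $M$, let $p^M\in\End(M\ot V)$ be the spectral projection of the
unitary $c_{V,M}c_{M,V}$ for the eigenvalue $1$. For $1\le j\le k$ let
$p_j^M\in\End(M\ot V^{\ot k})$ be obtained by braiding $M$ past the first $j-1$
copies of $V$, applying $p^M$ to $M$ and the $j$th copy, and undoing the
braiding. Let
\[
 E^M_k=p^M_1\wedge\dots\wedge p^M_k,\qquad E^M_0=\id_M,
\]
and put $E_k=E_k^Q$. Each $p_j^Q$ is a polynomial in the image of a pure braid.
Hence $E_k$ lies in the $C^*$-algebra $S(-,+,\dots,+)$.

By naturality of the braiding, $E_k=\bigoplus_aE_k^a$ for a decomposition
$Q=\bigoplus a$ into simple objects. Clearly $E_k^{\one}=\id$. If
$a\not\simeq\one$, then $p^a\ne\id$ by Lemma~\ref{lem:dagger}, so
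$\lambda_a=\tau(p^a)<1$. As $a$ is simple, the normalized partial trace of
$p^a$ over $V$ is the scalar $\lambda_a$. The same therefore holds for the
normalized partial trace of $p_k^a$ over the last copy of $V$. Now
$E_k^a\le p_k^a(E^a_{k-1}\ot\id)p_k^a$, so
\[
 \tau(E_k^a)\le\tau\big((E^a_{k-1}\ot\id)p_k^a\big)=\lambda_a\,\tau(E_{k-1}^a).
\]
Choose $0<\lambda<1$ with $\lambda\ge\lambda_a$ for all $a\not\simeq\one$. Then
$E_k-E\ot\id$ is a projection of normalized trace at most $\lambda^k$.
\end{proof}

We denote by $\sigma_i$ both the $i$th generator of $\B_n$ and its image in
$\End(V^{\ot n})$.

\begin{lem}\label{lem:crossing}
For $n\ge3$ and $1\le i<n$ there is $x_i\in S_n$ such that
\[
 \|x_i\|\le1,\qquad\|x_i-\sigma_i^{-1}\|_2\le d^3\lambda^{(n-2)/2}.
\]
\end{lem}

\begin{proof}
Define $\Theta\colon\End(V^*\ot V^{\ot(n-1)})\to\End(V^{\ot n})$ by
\[
 \Theta(f)=(\id_V\ot\coev^*\ot\id)\,(c_{V,V}\ot f)\,(\id_V\ot\coev\ot\id).
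\]
This operation takes string links to string links. Indeed, the strand that
starts at the first bottom point passes through the crossing and turns down at
the cap. It follows the first strand of $f$ to the cup, and passes through the
crossing again to reach the first top point. The other strands are unchanged.

The zigzag identities give $\Theta(dE\ot\id)=\sigma_1$. Since
$\|\coev\|^2=d$, we have
\[
 \Tr\big(\Theta(f)^*\Theta(f)\big)\le d^2\Tr(\id_{V\ot V}\ot f^*f)=d^4\Tr(f^*f),
\]
so $\|\Theta(f)\|_2\le d^2\|f\|_2$. By Lemma~\ref{lem:Ek}, the element
$d\,\Theta(E_{n-2})$ of $S_n$ is within distance $d^3\lambda^{(n-2)/2}$ of
$\sigma_1$.

The algebra $S_n$ is stable under adjoints and under conjugation by braids.
Hence every $\sigma_i^{-1}$ is at the same distance from $S_n$ as $\sigma_1$.
Take for $x_i$ the orthogonal projection of $\sigma_i^{-1}$ onto $S_n$.
\end{proof}

\begin{pro}\label{pro:E}
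The projection $E$ belongs to $S(-,+)$.
\end{pro}

\begin{proof}
Let $k\ge2$ and apply Lemma~\ref{lem:crossing} with $n=k+1$. Put
\[
 y_k=E_k\,\big(\id_{V^*}\ot\,\sigma_1\cdots\sigma_k\,x_k\cdots x_1\big)
 \in\End(Q\ot V^{\ot k}).
\]
Replacing the $x_i$ by $\sigma_i^{-1}$ one at a time, we get
\begin{equation}\label{eq:estimate}
 \|y_k-E\ot\id\|_2\le k\,d^3\lambda^{(k-1)/2}+\lambda^{k/2}.
\end{equation}

By construction, $y_k$ is a linear combination of images of tangles without
closed components. In each of them the downward strand joins the first top
point to the first bottom point, and the $k+1$ upward strands are permuted by a
$(k+1)$-cycle. Closing the last $k$ strands of such a tangle gives a string
link on $(-,+)$. Hence the normalized partial trace $z_k$ of $y_k$ over
$V^{\ot k}$ lies in $S(-,+)$.

The norm $\|z_k-E\|_2$ is bounded by the right-hand side of
\eqref{eq:estimate}, which tends to $0$. The space $S(-,+)$ is
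finite-dimensional and does not depend on $k$, so it contains $E$.
\end{proof}

Now let $(\cD,W)$ be a second primitive pair. We use subscripts to distinguish
the data attached to $V$ and to $W$.

\begin{pro}\label{pro:links}
If $J_V=J_W$ on framed oriented knots, then $Z_V=Z_W$ on framed oriented links.
\end{pro}

\begin{proof}
For a string link $t$ on $(-,+)$, let $t^\circ$ be the knot obtained by joining
its two top points and its two bottom points. We extend this notation and the
invariants linearly. Since $E_V$ is a central projection and
$E_V\End(Q)=\C E_V$,
\begin{equation}\label{eq:scalar}
 F_V(t)E_V=E_VF_V(t)=J_V(t^\circ)E_V,
\end{equation}
and likewise for $W$. By Proposition~\ref{pro:E} there are linear combinations
$t$ and $u$ of string links with $F_V(t)=E_V$ and $F_W(u)=E_W$. By
\eqref{eq:scalar} and the hypothesis, $J_V$ and $J_W$ take the value $1$ on
both $t^\circ$ and $u^\circ$. Thus the product $s=tu$ satisfies
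\[
 F_V(s)=E_V,\qquad F_W(s)=E_W.
\]

Let $P$ be a link with $m\ge2$ components. After an isotopy, its diagram
contains the tangle $\ev^*\ev$, with the cap and the cup on different
components. Replacing this tangle by $s$ gives a linear combination $P'$ of
links with $m-1$ components. We have $Z_V(P)=d_VZ_V(P')$ and
$Z_W(P)=d_WZ_W(P')$. By induction on $m$,
\[
 d_V^{-m}Z_V(P)=d_W^{-m}Z_W(P)
\]
for every link $P$ with $m\ge1$ components.

Finally, the trace closure of $s$ is a combination of two-component links. Both
$Z_V$ and $Z_W$ take on it the value $\Tr E_V=\Tr E_W=1$. Hence $d_V=d_W$.
\end{proof}

\begin{pro}\label{pro:reconstruction}
If $Z_V=Z_W$ on framed oriented links, then $(\cC,V)$ and $(\cD,W)$ are
equivalent.
\end{pro}

\begin{proof}
A combination of tangles $t$ is killed by $F_V$ if and only if $Z_V$ vanishes
on the closure of $t^*t$. So $F_V$ and $F_W$ have the same kernel. As in
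\cite{TW}, let $\cT$ be the ribbon category obtained from the category of
tangles by dividing by this kernel, adding direct sums and splitting
idempotents. The endomorphism algebras of sums of sign sequences are
finite-dimensional $C^*$-algebras. Hence $\cT$ is semisimple, with countably
many simple objects and $\End(\one)=\C$. We obtain faithful ribbon functors
$F\colon\cT\to\cC$ and $F'\colon\cT\to\cD$. They need not be full, so we compare
the functors
\[
 \omega=\Hom_\cC(\one,F(-)),\qquad\omega'=\Hom_\cD(\one,F'(-)).
\]

Let $\cT_0$ be the full subcategory of objects that have trivial twist and
centralize the generating object $(+)$. It is a rigid symmetric tensor
subcategory. Since $V$ generates $\cC$, we have $F(\cT_0)\subseteq\cC_0$. By
primitivity, $F$ takes objects of $\cT_0$ to sums of copies of $\one$.

Conversely, let $M\in\cT$ be simple with $\omega(M)\ne0$. The twist of $M$ is a
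scalar, and so is the normalized partial trace over $(+)$ of the double
braiding on $M\ot(+)$. Applying $F$ and restricting to a summand $\one$ of
$FM$, we see that both scalars are $1$. The double braiding on $FM\ot V$ is
thus a unitary of normalized trace $1$, hence the identity. As $F$ is faithful,
$M\in\cT_0$.

The same holds for $F'$. Therefore $\omega$ and $\omega'$ vanish on the simple
objects outside $\cT_0$, and restrict to symmetric fiber functors on $\cT_0$.
By \cite[Theorem 3.2]{DM}, the tensor isomorphisms between these restrictions
form a non-empty affine scheme. Its coordinate ring is spanned by matrix
coefficients, so it has countable dimension over $\C$, and its quotients by
maximal ideals are $\C$. Thus a tensor isomorphism exists. Extend it by zero to
a natural isomorphism $\alpha\colon\omega\to\omega'$ on $\cT$. Then
\begin{equation}\label{eq:alpha}
 \alpha(\id_\one)=\id_\one,\qquad\alpha(\xi\ot\eta)=\alpha(\xi)\ot\alpha(\eta)
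\end{equation}
for all $\xi\in\omega(M)$ and $\eta\in\omega(N)$. Indeed, it suffices to check
this for simple $M$ and $N$, and there is nothing to check unless both lie in
$\cT_0$.

By duality, $\Hom_\cC(V^\varepsilon,V^\delta)=\omega(\delta\ot\varepsilon^*)$.
Hence $\alpha$ gives linear bijections
\[
 \Psi\colon\Hom_\cC(V^\varepsilon,V^\delta)\to\Hom_\cD(W^\varepsilon,W^\delta).
\]
Under this identification, both the composite and the tensor product of two
morphisms are obtained by applying a tangle to the tensor product of the
corresponding vectors. Likewise $F_V(t)$ is obtained by applying a tangle to
$\id_\one$. By naturality and \eqref{eq:alpha}, $\Psi$ is a fully faithful
monoidal functor with $\Psi F_V=F_W$. In particular it preserves braidings and
twists. Since $V$ and $W$ are generators, $\Psi$ extends to direct sums and
summands as a ribbon equivalence $\cC\to\cD$.
\end{proof}

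\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{pro:links}
and~\ref{pro:reconstruction}. For simple $V$, the function $J_V$ is a
homomorphism from the monoid of framed oriented knots under connected sum to
$(\C,\cdot)$. Inequivalent primitive pairs give distinct homomorphisms by (1),
and these are linearly independent by Dedekind's lemma. With
Lemma~\ref{lem:constituents} this proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:quandles}}\label{sec:quandles}

Let $X$ be a finite quandle with a cocycle $q$, and let $V=\C X$. Define
$g_x\in\mathrm{GL}(V)$ by $g_x(y)=q_{x,y}\,x\trid y$. These monomial matrices
generate a finite group $G$, which maps onto $\Gamma=\Inn(X)$. By
\eqref{eq:cocycle}, $g_xg_yg_x^{-1}=g_{x\trid y}$. Giving $x$ the degree $g_x$
therefore makes $V$ a Yetter--Drinfeld module over $G$.

The Yetter--Drinfeld modules over $G$ form a unitary category. Its traces are
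the ordinary ones, and its braiding is $v\ot w\mapsto hw\ot v$ for $v$ of
degree $h$. The braiding of $V$ is $c_q$, and its twist is trivial because
$q_{x,x}=1$. Hence $Z_V=\Phi_{X,q}$, as observed by Gra\~na \cite{G}. Let $\cC$
be the fusion subcategory generated by $V$. The core of $(X,q)$ is
$(\overline\cC,\pi V)$.

Let $O\subseteq V\ot V^*$ be the span of the vectors $x\ot x^*$, that is, the
algebra of diagonal matrices. It has trivial degree, and as a module it is the
permutation representation $\C^X$ of $\Gamma$. This representation is faithful,
so it generates a subcategory $\Rep\Gamma\subseteq\cC$. If $M\in\Rep\Gamma$
and $N\in\cC$, the double braiding on $N_h\ot M$ is $\id\ot h$. In particular,
\begin{equation}\label{eq:trivial}
 M\in\Rep\Gamma\text{ centralizes }V\iff\Gamma\text{ acts trivially on }M.
\end{equation}

\begin{lem}\label{lem:diagonal}
Let $X$ be faithful. Every subobject of $V\ot V^*$ that centralizes $O$ is
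contained in $O$. Every subobject of $\pi(V\ot V^*)$ that centralizes $\pi O$
is contained in $\pi O$.
\end{lem}

\begin{proof}
Let $e\in\End(V\ot V^*)$ be the normalized partial trace over $O$ of the double
braiding with $O$. It multiplies $x\ot y^*$ by the proportion of points of $X$
fixed by $\varphi_x\varphi_y^{-1}$. Since $X$ is faithful, $\ker(e-\id)=O$, and
thus $\ker(\pi e-\id)=\pi O$. Now $e$ is the identity on any subobject that
centralizes $O$. As $\pi$ is a ribbon functor, the same applies to $\pi e$ and
$\pi O$.
\end{proof}

\begin{lem}\label{lem:primitive}
If $X$ is faithful and indecomposable, then the core of $(X,q)$ is primitive.
\end{lem}

\begin{proof}
We only have to show that $\pi V$ is simple. A subobject of $V\ot V^*$ that
lies in $\cC_0$ consists of $\Gamma$-invariant elements of $O$, by
Lemma~\ref{lem:diagonal} and \eqref{eq:trivial}. Since $\Gamma$ is transitive,
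these form one copy of $\one$. By \eqref{eq:hom},
$\End(\pi V)\simeq\Hom(\one,A_0)=\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quandles}]
Let $(\overline\cD,\pi'W)$ be the core of $(Y,r)$.

(1)$\Rightarrow$(5). By Lemma~\ref{lem:primitive} and
Theorem~\ref{thm:main}(2), $\pi'W$ has exactly one constituent. Each of its
simple summands contributes at least one, so $\pi'W$ is simple. Both cores are
thus primitive, and Theorem~\ref{thm:main}(1) applies.

(5)$\Rightarrow$(4). Identify both cores with one pair $(\cK,U)$. The category
$\cC$, with its forgetful functor, is the category of modules over a
finite-dimensional semisimple Hopf algebra. Let $R$ be its regular module. For
$M\in\cC$ write $\underline M$ for the underlying vector space. The maps
\[
 \underline M\ot R\to M\ot R,\qquad m\ot h\mapsto h_{(1)}m\ot h_{(2)},
\]
are isomorphisms in $\cC$, natural in $M$. We say that $R$ \emph{absorbs} $M$.
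By coassociativity, absorbing $M\ot N$ is the same as absorbing first $N$ and
then $M$. Symmetrically, the regular module $R'$ of $\cD$ absorbs objects
placed on its right. Put
\[
 H_n=\Hom_\cK(\one,\pi'R'\ot U^{\ot n}\ot\pi R),\qquad H=H_0.
\]
Then $H\ne0$, because $R$ and $R'$ contain $\one$.

Absorbing the first $i$ copies of $U$ into $\pi'R'$ and the others into
$\pi R$ gives isomorphisms
\[
 \rho_{n,i}\colon H_n\to H\ot W^{\ot i}\ot V^{\ot(n-i)}.
\]
Let $L=\rho_{1,1}\rho_{1,0}^{-1}$. Absorptions on the two sides commute, so
$\rho_{2,1}\rho_{2,0}^{-1}=L_{01}$ and $\rho_{2,2}\rho_{2,1}^{-1}=L_{02}$. By
naturality, $\rho_{2,0}$ transports the action of $c_{U,U}$ on $H_2$ to
$\id\ot c_q$, and $\rho_{2,2}$ transports it to $\id\ot c_r$. This proves (4).

(4)$\Rightarrow$(3). The isomorphism
$L_{0n}\cdots L_{01}\colon H\ot V^{\ot n}\to H\ot W^{\ot n}$ intertwines each
$\sigma_i$, where $\B_n$ acts trivially on $H$. Now apply the Krull--Schmidt
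theorem.

Finally, (3)$\Rightarrow$(2) follows by taking traces, and
(2)$\Rightarrow$(1) is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

Assume that $\Phi_{X,q}=\Phi_{Y,r}$ on knots. Then $|X|=|Y|$, and by
Theorem~\ref{thm:quandles} we may identify both cores with a pair $(\cK,U)$.
The diagonal algebras of $X$ and $Y$ give two subalgebras
\[
 O_X,\ O_Y\subseteq U\ot U^*,
\]
each of which centralizes itself. By \eqref{eq:hom} and \eqref{eq:trivial},
$\pi$ is fully faithful on $\Rep\Inn(X)$. Thus $O_X$ generates a fusion
subcategory $\cE_X\simeq\Rep\Inn(X)$ of $\cK$. Its symmetric fiber functor
$\omega_X$ takes $O_X$ to $\C^X$. Define $\cE_Y$ and $\omega_Y$ in the same
way. Two symmetric fiber functors on a fusion category over $\C$ are isomorphic
\cite{DM}, so we can fix a tensor isomorphism
\[
 \nu\colon\omega_X\to\omega_Y\quad\text{on }\cE_X\cap\cE_Y.
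\]

\begin{lem}\label{lem:common}
Let $D\subseteq O_X\cap O_Y$ be a subalgebra such that $\omega_X(D)=\C^{X/A}$
and $\omega_Y(D)=\C^{Y/B}$ for normal subgroups $A$ of $\Inn(X)$ and $B$ of
$\Inn(Y)$. Then $\nu_D$ induces a quandle isomorphism $f\colon X/A\to Y/B$. If
$A$ and $B$ are trivial, then $q/f^*r$ is a twist.
\end{lem}

\begin{proof}
The map $\nu_D$ is an isomorphism of algebras. Hence
$\nu_D(\delta_S)=\delta_{f(S)}$ for a bijection $f$, where $\delta_S$ is the
indicator function of the orbit $S$.

Let $\mu\colon D\ot U\to U$ be the restriction of the action of $U\ot U^*$ on
$U$. Let $\kappa\colon D\ot D\to D$ be the partial trace over $U$ of
\[
 c_{U,D}\,c_{D,U}\,(\id_D\ot\mu)\colon D\ot D\ot U\to D\ot U.
\]
As $\pi$ is a ribbon functor, we can compute $\omega_X(\kappa)$ with
Yetter--Drinfeld modules. There the map above sends
$\delta_T\ot\delta_S\ot x$ to $\delta_S(x)\,\delta_{x\trid T}\ot x$. Therefore
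\[
 \omega_X(\kappa)(\delta_T\ot\delta_S)=|S|\,\delta_{S\trid T}.
\]
The same formula holds for $Y$. By naturality of $\nu$, we get
$f(S\trid T)=f(S)\trid f(T)$.

Now let $A$ and $B$ be trivial. Define
$\mu_n\colon D^{\ot n}\ot U^{\ot n}\to U^{\ot n}$ by moving the $i$th copy of
$D$ next to the $i$th copy of $U$ with the braidings $c_{D,U}$, and then
applying $\mu^{\ot n}$. For $\beta\in\B_n$, let
$t_\beta\colon D^{\ot n}\to\one$ be the partial trace of $\beta\mu_n$ over
$U^{\ot n}$. On Yetter--Drinfeld modules $c_{O,V}$ is the ordinary flip, so
\[
 \omega_X(t_\beta)(\delta_{x_1}\ot\dots\ot\delta_{x_n})
\]
is the diagonal entry of $\beta$ at $x_1\ot\dots\ot x_n$. The same holds for
$Y$. By naturality of $\nu$, every colored closed braid has the same weight for
$q$ and for $f^*r$. Now apply Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Lemma~\ref{lem:support} to $\cE_X\subseteq\cK$, and let $A$ be the
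subgroup of $\Inn(X)$ generated by $\supp O_Y$. It is normal, and it is abelian
because $O_Y$ centralizes itself. The largest subobject $D$ of $O_X$ that
centralizes $O_Y$ satisfies $\omega_X(D)=(\C^X)^A=\C^{X/A}$. Clearly $D$
contains $O_X\cap O_Y$.

(1) If $Y$ is faithful, Lemma~\ref{lem:diagonal} for $Y$ gives
$D\subseteq O_Y$. Hence $D=O_X\cap O_Y$. Exchanging $X$ and $Y$, we find an
abelian normal subgroup $B$ of $\Inn(Y)$ with $\omega_Y(D)=\C^{Y/B}$.
Lemma~\ref{lem:common} gives $X/A\simeq Y/B$.

(2) Here $A$ is trivial, so $O_Y$ centralizes $O_X$. By
Lemma~\ref{lem:diagonal} for $X$, we have $O_Y\subseteq O_X$. Equality holds
because both have dimension $|X|$. Lemma~\ref{lem:common} gives the isomorphism
$f$. The converse follows from Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
A simple quandle $X$ is indecomposable, as it has no quotient with two
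elements. It is faithful, since $x\mapsto\varphi_x$ is a non-constant morphism
of quandles. Let $A$ be a non-trivial abelian normal subgroup of $\Inn(X)$.
Then $X/A$ is a point, so $A$ acts regularly. Fix $x_0\in X$ and let $\gamma$
be conjugation by $\varphi_{x_0}$ on $A$. We have
$ax_0\trid bx_0=a\gamma(a^{-1}b)x_0$, so $X$ is affine. Hence
Theorem~\ref{thm:rigid}(2) applies to every non-affine simple quandle.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nichols algebras}
By \eqref{eq:GV}, every class in $H^2(X,\C^\times)$, for $X$ finite and
indecomposable, is represented by $\zeta q$ with $\zeta\in\C^\times$ and $q$ a
cocycle in our sense. Let $\mathfrak B(X,\zeta q)$ be the Nichols algebra of
the braiding $\zeta c_q$.

\begin{cor}
Let $(X,q)$ and $(Y,r)$ be as in Theorem~\ref{thm:quandles}. If
$\Phi_{X,q}=\Phi_{Y,r}$ on knots, then $\mathfrak B(X,\zeta q)$ and
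$\mathfrak B(Y,\zeta r)$ have the same Hilbert series for every
$\zeta\in\C^\times$.
\end{cor}

\begin{proof}
The dimension of the component of degree $n$ is the rank of the quantum
symmetrizer. This is the image of an element of $\C\B_n$ that depends only on
$n$ and $\zeta$. Apply Theorem~\ref{thm:quandles}(3).
\end{proof}

\subsection{Mirror images}
Coloring numbers cannot distinguish a knot $K$ from its reversed mirror image
$K^!$, but cocycle invariants sometimes can. For the quandles in
Theorem~\ref{thm:rigid}(2) we can say exactly when.

\begin{cor}
Let $X$ be finite, faithful and indecomposable, and assume that $\Inn(X)$ has
no non-trivial abelian normal subgroup. Then
$\Phi_{X,q}(K)=\Phi_{X,q}(K^!)$ for all knots $K$ if and only if $q\cdot f^*q$
is a twist for some automorphism $f$ of $X$.
\end{cor}

\begin{proof}
If $K$ is the closure of $\beta$, then $K^!$ is the closure of $\beta^{-1}$.
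Hence $\Phi_{X,q}(K^!)=\overline{\Phi_{X,q}(K)}=\Phi_{X,q^{-1}}(K)$. Apply
Theorem~\ref{thm:rigid}(2) with $Y=X$ and $r=q^{-1}$.
\end{proof}

\subsection{The Jones polynomial}
Ohtsuki's list \cite[\S5]{O} asks for relations between cocycle invariants and
quantum invariants. In the unitary case Theorem~\ref{thm:main}(2) describes all
the polynomial ones. Here is one consequence.

\begin{pro}
For $\ell\ge4$, the value of the Jones polynomial of a knot at
$e^{2\pi i/\ell}$ is not a polynomial in cocycle invariants of finite quandles.
\end{pro}

\begin{proof}
A product of cocycle invariants is $Z_U$ for a Yetter--Drinfeld module $U$ over
a finite group. Passing to fusion subcategories and de-equivariantizations
preserves the integrality of all dimensions \cite[\S4]{DGNO}. So the
constituents of $U$ have integer dimension.

The given value of the Jones polynomial is $J_V$, where $V$ is the fundamental
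object of $\mathrm{SU}(2)$ at level $\ell-2$, tensored with an object of a
pointed category that cancels its twist. Here $\dim V=2\cos(\pi/\ell)$ lies
strictly between $1$ and $2$. The dimensions of the constituents of $V$ are at
least $1$ and add up to $\dim V$. Hence there is only one, and its dimension is
not an integer. The claim follows from linear independence.
\end{proof}

\subsection{Affine quandles}
Theorem~\ref{thm:rigid}(1) gives no information on affine quandles, but their
coloring numbers can be compared directly. Let $\Lambda=\Z[t^{\pm1}]$, and let
$M$ be a finite $\Lambda$-module on which $1-t$ is invertible. The
indecomposable quandle $\Aff(M)$ is the set $M$ with $x\trid y=(1-t)x+ty$. Let
$M^\vee=\Hom(M,\C^\times)$, with $(t\xi)(m)=\xi(t^{-1}m)$.

\begin{thm}\label{thm:affine}
Two finite indecomposable affine quandles $\Aff(M)$ and $\Aff(N)$ are similar
if and only if $M\oplus M^\vee\simeq N\oplus N^\vee$ as $\Lambda$-modules.
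\end{thm}

\begin{proof}
For an $n\times n$ matrix $P$ over $\Lambda$, let $k_M(P)$ be the order of its
kernel on $M^n$, and put $P^\dagger=P(t^{-1})^T$. An endomorphism of a finite
abelian group and its dual have kernels of the same order, so
$k_M(P^\dagger)=k_{M^\vee}(P)$. The usual description of colorings by the
Alexander module, cf.\ \cite{I}, gives
\[
 \Col_{\Aff(M)}(K)=|M|\;k_M(tS-S^T)
\]
for a Seifert matrix $S$ of $K$, with the appropriate orientation convention.
Since $(tS-S^T)^\dagger=-t^{-1}(tS-S^T)$, the quandles $\Aff(M)$ and
$\Aff(M^\vee)$ are similar. Thus
$\Col_{\Aff(M)}^2=\Col_{\Aff(M\oplus M^\vee)}$, and the condition is
sufficient.

Conversely, assume that the quandles are similar. The unknot gives $|M|=|N|$.
Put $M'=M\oplus M^\vee$ and $N'=N\oplus N^\vee$, and regard them as
$\Z[s]$-modules with $s=(1-t)^{-1}$. For a square integer matrix $B$ let
$P=I+(t-1)B=(1-t)(sI-B)$. Consider
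\[
 S=\begin{pmatrix}0&B\\B^T-I&0\end{pmatrix},\qquad
 tS-S^T=\begin{pmatrix}0&P\\-tP^\dagger&0\end{pmatrix}.
\]
Since $S-S^T$ is unimodular, $S$ is a Seifert matrix of a knot. It follows that
$k_{M'}(P)=k_{N'}(P)$ for every $B$. In other words,
\begin{equation}\label{eq:count}
 |\Hom_{\Z[s]}(T,M')|=|\Hom_{\Z[s]}(T,N')|
\end{equation}
for every $\Z[s]$-module $T$ that is free of finite rank over $\Z$.

Now let $T$ be a finite $\Z[s]$-module, and choose a presentation matrix. Make
it square by adding zero rows or columns. This multiplies both sides of
\eqref{eq:count} by the same power of $|M'|=|N'|$. Next add $h(s)I$, where $h$
is a monic polynomial that kills $M'$ and $N'$ and has larger degree than all
the entries. This changes neither side, and the new matrix presents a module
that is free of finite rank over $\Z$. So \eqref{eq:count} holds for all finite
$T$.

We conclude with Lov\'asz's argument \cite{Lo}. Sorting homomorphisms by their
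kernels, induction on $|T|$ shows that $T$ has as many embeddings in $M'$ as in
$N'$. Taking $T=M'$ gives an isomorphism $M'\simeq N'$ of $\Z[s]$-modules. It
commutes with $t=1-s^{-1}$.
\end{proof}

\begin{exa}
The \emph{dual} of a quandle has the operation $\varphi_x^{-1}(y)$. It is
conjectured in \cite[Conjecture 5.2]{CESY} that every indecomposable affine
quandle is similar to its dual. This fails for
\[
 M=\Lambda/\mathfrak m^2,\qquad\mathfrak m=(5,t-2),
\]
which has $125$ elements. The dual of $\Aff(M)$ is $\Aff(N)$, where
$N=\Lambda/(5,t-3)^2$. The $\mathfrak m$-primary component of
$M\oplus M^\vee$ is the cyclic module $M$. That of $N\oplus N^\vee$ is
$N^\vee$, which is not cyclic because the socle of $N$ has order $25$. By
Theorem~\ref{thm:affine}, the two quandles are not similar.
\end{exa}

\end{document}
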